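# Single production of the doubly charged higgsino in the supersymmetric left-right model: the complete rate and a supersymmetric cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete leading-order cross section of $e^-e^-\to\tilde\Delta^{--}\tilde\chi^0$ for arbitrary masses and Higgs mixing. Earlier calculations kept only selectron exchange. Doubly charged Higgs exchange cancels it at high energy, so the rate falls as $\ln s/s^2$ instead of $1/s$. For a 1 TeV Higgs boson the rate in our examples is smaller by factors of 6 to 65. We obtain a lower bound that is independent of the Higgs sector and is saturated at high energy. We also find the necessary and sufficient condition for an exact amplitude zero to survive soft supersymmetry breaking, and the one-loop term by which a heavy stau lifts the cancellation.

## 1. Introduction

Left-right symmetry accounts for parity violation and small neutrino masses, and supersymmetry protects the scales at which it is broken. Models with both contain a doubly charged higgsino $\tilde\Delta^{--}$. Huitu, Maalampi and Raidal [1] estimated its production rate in $e^+e^-$, $e^-e^-$, $e^-\gamma$ and $\gamma\gamma$ collisions. Pair production was studied further by Raidal and Zerwas [2].

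If the lightest superpartner is a neutralino, the largest mass reach among these reactions belongs to

$$e^-e^-\to\tilde\Delta^{--}\tilde\chi^0 .\tag{1}$$

Ref. [1] computed it from selectron exchange. The most detailed study known to us, by Frank, Huitu and Rai [3], added polarization and backgrounds. It explicitly dropped the $s$-channel doubly charged Higgs boson, which was assumed heavy. In a large class of left-right models, however, one such boson is necessarily light [4,5]. We will see that its exchange matters even when its mass is twice the collision energy.

Several general results bear on this reaction. Amplitudes with three scalar exchanges of the same type occur in $R$-parity violating neutralino production [6]. Supersymmetry makes helicity-violating amplitudes vanish at high energy and fixed angle [7]. Gaugino emission has radiation zeros when supersymmetry is unbroken [8], and their observability in chargino–neutralino production was examined in [9]. What we add is the complete rate of (1), its lower bound, the term that survives the cancellation, the condition for an exact zero with broken supersymmetry, and the stau loop correction.

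Section 2 gives the couplings and Section 3 the decays. Production is treated in Section 4, and Section 5 contains our conclusions.

## 2. The supersymmetric left-right model

We take the $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ model of [1] with conserved $R$-parity. We neglect the electron mass and, unless stated otherwise, selectron flavour mixing. Two-component spinors follow [10].

Let $\Delta$ and $\delta$ be the left-chiral triplet components of charge $-2$ and $+2$, with fermions $\psi$ and $\psi'$. Let $E_i$ be the conjugates of the right-handed charged leptons. The relevant superpotential is

$$W=\tfrac12\,y_{ij}\,\Delta E_iE_j+M\Delta\delta .\tag{2}$$

Here $M>0$ is the higgsino mass. We write $E=E_e$ and $y=y_{ee}$, which is $2h_\Delta$ in the notation of [1].

Gauge invariance of (2) requires the charges of $E$, $\Delta$ and $\delta$ under each neutral generator to be in the ratio $1:-2:2$. A neutralino mass eigenstate $\chi$, of mass $m_\chi>0$, therefore couples to all three through a single constant $c$:

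$$\mathcal L=-\tfrac12 y\,\Delta EE-y\,\tilde E\,\psi E-\sqrt2\,c\,\chi\left(\tilde E^*E-2\Delta^*\psi+2\delta^*\psi'\right)+\text{h.c.}\tag{3}$$

With the mixing matrix of [1], $c=\frac12(g_RN^*_{i2}+g_{B-L}N^*_{i3})$. For a pure bino $c=g'$. The same Lagrangian describes an $SU(2)_L$ triplet if $E$ is replaced by the left-handed electron, so our tree-level results apply to that case too.

The scalars $(\Delta,\delta^*)$ have a Hermitian mass matrix $\mathcal M^2$, which we leave arbitrary. With $\tilde m$ the selectron mass, define

$$G(s)=(\mathcal M^2-s)^{-1},\qquad \hat G=\frac{c^*}{c}\,G_{12},\qquad f(t)=\frac1{\tilde m^2-t}.$$

Eliminating the scalars from (3) gives

$$\mathcal L_{\rm eff}=\sqrt2\,yc\left\{(\psi E)\,f\,(\chi E)-(EE)\left[G_{11}\,\chi\psi-\hat G\,\chi^\dagger\psi'^\dagger\right]\right\}+\text{h.c.}\tag{4}$$

The first term is the one kept in [1,3]. The others carry the same factor $yc$, so no choice of couplings makes them relatively small. The relative sign in the amplitude follows from the Fierz identity

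$$(\psi E)(\chi E)=-\tfrac12(EE)(\chi\psi).\tag{5}$$

## 3. Decay of the triplet higgsino

When the selectron is lighter than the higgsino,

$$\Gamma(\tilde\Delta^{--}\to\tilde e^-e^-)=\frac{|y|^2M}{32\pi}\left(1-\frac{\tilde m^2}{M^2}\right)^2,$$

and similarly for the other flavours. A light Higgs boson also allows $\tilde\Delta^{--}\to H^{--}\tilde\chi^0$ [11]. With $\tilde l\to l\tilde\chi^0$ and $H^{--}\to l^-l^-$, both chains end in two like-sign leptons and missing energy. The signature of [1] is thus unchanged.

If the scalars are unmixed and much heavier than $M$, Eqs. (4) and (5) reduce to a single operator with coefficient proportional to $1/\tilde m^2+2/m_H^2$, where $m_H^2=\mathcal M^2_{11}$. Higgs exchange then multiplies the width of $\tilde\Delta^{--}\to e^-e^-\tilde\chi^0$ by $(1+2\tilde m^2/m_H^2)^2$. The interference is constructive here. It changes sign above the Higgs pole.

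## 4. Production of the triplet higgsino

**Amplitudes and cross section**

Only right-handed electrons contribute. All rates below are for fully polarized beams. For polarizations $P_1$ and $P_2$ they are multiplied by $(1+P_1)(1+P_2)/4$.

Let $z=\cos\theta$, where $\theta$ is the higgsino angle in the centre-of-mass frame, and set

$$\Sigma=s-M^2-m_\chi^2,\qquad \Lambda=\sqrt{\Sigma^2-4M^2m_\chi^2},\qquad a=\frac{\Sigma+2\tilde m^2}{\Lambda}>1 .$$

Then $t,u=-(\Sigma\mp\Lambda z)/2$, and

$$f(t)=\frac{2}{\Lambda(a-z)},\qquad f(u)=\frac{2}{\Lambda(a+z)}.$$

The terms displayed in (4) describe the $CP$-conjugate reaction. We evaluate that one, since its spin-summed tree-level rate is the same. Label the beams 1 and 2, the higgsino 3 and the neutralino 4. In terms of the commuting wave functions $x_i$, $y_i$ of [10], define

$$S_t=(x_1y_3)(x_2y_4),\qquad S_u=-(x_2y_3)(x_1y_4).$$

The Schouten identity gives $S_t+S_u=(x_1x_2)(y_3y_4)$. Let $S'$ be the same expression with $y_3y_4$ replaced by $x_3^\dagger x_4^\dagger$. Equations (4) and (5) give

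$$A=\sqrt2\,yc\left[f(t)S_t+f(u)S_u+2G_{11}(S_t+S_u)-2\hat GS'\right].\tag{6}$$

The beam spinors are $s^{1/4}$ times the two unit spinors along the beam axis. For helicity $\pm$, the spinor $y_i$ is $\omega_{i\pm}=\sqrt{E_i\pm p}$ times a unit spinor along the production axis, where $p=\Lambda/(2\sqrt s)$. Put

$$W_\pm=\omega_{3\pm}\omega_{4\pm},\qquad V_\pm=\omega_{3\pm}\omega_{4\mp}.$$

These satisfy

$$W_\pm^2=\frac{\Sigma\pm\Lambda}{2},\qquad V^2\equiv V_+^2+V_-^2=M^2+m_\chi^2-\frac{(M^2-m_\chi^2)^2}{s}>0 .$$

Up to a common phase in each row, the spinor products are

| Final helicities | $S_t/\sqrt s$ | $S_u/\sqrt s$ | $S'/\sqrt s$ |
|---|---|---|---|
| $++$ | $W_+(1-z)/2$ | $W_+(1+z)/2$ | $-W_-$ |
| $--$ | $W_-(1+z)/2$ | $W_-(1-z)/2$ | $-W_+$ |
| $\pm\mp$ | $\frac12V_\pm\sin\theta$ | $-\frac12V_\pm\sin\theta$ | $0$ |

The sign of the last column is the one that makes the scalar bilinear $\chi\psi+\chi^\dagger\psi'^\dagger$ vanish at threshold.

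Introduce

$$w=\frac1{a^2-z^2},\qquad \eta=\Lambda G_{11},\qquad \zeta=\Lambda\hat G,\qquad \mathcal N=\frac{2\sqrt{2s}\;yc}{\Lambda}.$$

Substitution in (6) yields

$$\begin{aligned}
A_{++}&=\mathcal N\left\{W_+\left[1+\eta-a(a-1)w\right]+W_-\zeta\right\},\\
A_{--}&=\mathcal N\left\{W_-\left[-1+\eta+a(a+1)w\right]+W_+\zeta\right\},\\
A_{\pm\mp}&=\mathcal N\,V_\pm\,z\sqrt{1-z^2}\;w .
\end{aligned}\tag{7}$$

The angular distribution is

$$\frac{d\sigma}{dz}=\frac{\Lambda}{32\pi s^2}\sum|A|^2=\frac{|yc|^2}{4\pi s\Lambda}\,T(z),\qquad T=\sum\left|\frac{A}{\mathcal N}\right|^2 .\tag{8}$$

Because

$$z^2(1-z^2)w^2=-1+(2a^2-1)w-a^2(a^2-1)w^2,\tag{9}$$

$T$ is a quadratic polynomial in $w$. Define

$$X=W_+^2(a-1)^2+W_-^2(a+1)^2 .$$

Using $\Sigma-V^2=\Lambda^2/s$, the coefficient of $w^2$ is

$$a^2\left[X-V^2(a^2-1)\right]=\frac{4a^2}{s}(M^2-\tilde m^2)(m_\chi^2-\tilde m^2).$$

This checks (7), since it reproduces the double pole of the spin trace $\sum|S_t|^2=(M^2-t)(m_\chi^2-t)$. The coefficient does not involve $G$. Where it is nonzero, a fit of the distribution to $1$, $w$ and $w^2$ determines $|yc|$ from the three superpartner masses without knowledge of the Higgs sector.

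Let brackets denote the average over $-1<z<1$, and let $L=\frac12\ln\frac{a+1}{a-1}$. Then $\langle w\rangle=L/a$ and $\langle w^2\rangle=-(2a)^{-1}\,d\langle w\rangle/da$. Together with (9), this gives

$$\begin{aligned}
U&\equiv a^2\left(\langle w^2\rangle-\langle w\rangle^2\right)=\frac1{2(a^2-1)}+\frac{L}{2a}-L^2,\\
Y&\equiv\langle z^2(1-z^2)w^2\rangle=\frac{3a^2-1}{2a}\,L-\frac32 .
\end{aligned}$$

We split each of $A_{++}$ and $A_{--}$ into its average and a remainder of zero average. The total cross section becomes

$$\boxed{\;\sigma=\frac{|yc|^2}{2\pi s\Lambda}\left(|B_+|^2+|B_-|^2+XU+V^2Y\right)\;}\tag{10}$$

where

$$\begin{aligned}
B_+&=W_+(\alpha+\eta)+W_-\zeta, & \alpha&=1-(a-1)L,\\
B_-&=W_-(\beta+\eta)+W_+\zeta, & \beta&=(a+1)L-1 .
\end{aligned}\tag{11}$$

The selectron-only approximation, $\sigma_{\rm sel}$, is the case $\eta=\zeta=0$. Table 1 compares it with the complete result. The ratio $\sigma/\sigma_{\rm sel}$ does not depend on $|y|$ or $|c|$.

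**Table 1.** Values of Eq. (10) for $m_\chi=0.3$ TeV, $\tilde m=0.6$ TeV, $y=0.2$ and $c=0.36$, with widths neglected. The last five rows give $\sigma/\sigma_{\rm sel}$. Ranges cover the phase of the mixing.

| $\sqrt s$, $M$ (TeV) | 3, 1.8 | 3, 0.9 | 10, 0.9 |
|---|---|---|---|
| $\sigma_{\rm sel}$ (fb) | 28 | 28 | 3.1 |
| Unmixed, $m_H=1$ TeV | 0.17 | 0.093 | 0.0154 |
| Unmixed, $m_H=2$ TeV | 0.27 | 0.79 | 0.018 |
| Unmixed, $m_H=6$ TeV | 1.5 | 1.8 | 0.35 |
| Maximal mixing, masses 1 and 2 TeV | 0.18–0.27 | 0.43–0.46 | 0.016–0.017 |
| Lower bound (12) | 0.14 | 0.060 | 0.0149 |

In the first column pair production is closed, and a 1 TeV Higgs boson reduces the rate sixfold. In the first two columns a boson of mass $2\sqrt s$ still raises it by roughly 50–80%.

**A lower bound independent of the Higgs sector**

The Higgs sector enters (10) only through the $J=0$ amplitudes $B_\pm$. Hence, for any complex $\eta$ and $\zeta$,

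$$\sigma\ \ge\ \sigma_{\min}=\frac{|yc|^2}{2\pi s\Lambda}\left(XU+V^2Y\right)>0 .\tag{12}$$

This covers any number of doubly charged scalars, with any masses, widths and phases.

The conditions $B_\pm=0$ form a linear system with determinant $W_+^2-W_-^2=\Lambda$. Its solution is

$$G_{11}=-\frac{W_+^2\alpha-W_-^2\beta}{\Lambda^2},\qquad \hat G=\frac{Mm_\chi(\alpha-\beta)}{\Lambda^2}.\tag{13}$$

Suppose this $G_{11}$ is below $-1/s$, as it is in the first column of Table 1, and choose any $G_{22}>0$. One eigenvalue of $G$ is then below $-1/s$ and the other is positive. The matrix $\mathcal M^2=s+G^{-1}$ is therefore positive definite. In this region the bound is attained with just two scalars, so it cannot be improved without information on their masses.

The selectron mass can also be eliminated. The definition of $Y$ shows that it decreases with $\tilde m$. If $\tilde m<M$, as in the decay chain of [1], then

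$$\sigma\ \ge\ \frac{|yc|^2V^2}{2\pi s\Lambda}\;Y\Big|_{\tilde m=M},$$

which involves only the masses of the two produced particles.

**The high-energy limit**

Let $s$ be large compared with all squared masses. Then

$$a=1+\frac{2\tilde m^2}{s}+O(s^{-2}),\qquad L=\frac12\ln\frac{s}{\tilde m^2}+O(s^{-1}),\qquad W_+^2\simeq s,\qquad W_-^2\simeq\frac{M^2m_\chi^2}{s}.$$

Without Higgs exchange $B_+\simeq\sqrt s$, and $\sigma_{\rm sel}\simeq|yc|^2/(2\pi s)$.

For every mass matrix, however, $G=-1/s+O(s^{-2})$. Thus $\eta=-1+O(1/s)$ and $\zeta=O(1/s)$. The leading term of $B_+$ cancels, leaving $B_\pm=O(\ln s/\sqrt s)$. The remaining terms follow from

$$X\simeq\frac{4(\tilde m^4+M^2m_\chi^2)}{s},\qquad U\simeq\frac{s}{8\tilde m^2},\qquad Y\simeq L-\frac32 .$$

We obtain

$$\boxed{\;\sigma=\frac{|yc|^2}{4\pi s^2}\left[(M^2+m_\chi^2)\left(\ln\frac{s}{\tilde m^2}-3\right)+\tilde m^2+\frac{M^2m_\chi^2}{\tilde m^2}\right]+O\!\left(\frac{\ln^2s}{s^3}\right)\;}\tag{14}$$

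The Higgs masses and mixing have dropped out, and $\sigma/\sigma_{\min}\to1$ for every $\mathcal M^2$.

At fixed angle only $A_{\pm\mp}$ contribute at leading order, so

$$\frac{d\sigma}{dz}=\frac{|yc|^2}{4\pi s^2}\,(M^2+m_\chi^2)\cot^2\theta+O(s^{-3}).\tag{15}$$

This shape is independent of all scalar masses. Selectron exchange alone would give an isotropic distribution.

The absence of a $1/s$ term in (15) is an instance of the helicity rule of [7], which the selectron-only amplitude violates. The cancellation persists with slepton flavour mixing. In that case $yf(t)$ becomes $\sum_k r_k/(\tilde m_k^2-t)$, and unitarity of the mixing matrix gives $\sum_kr_k=y$.

**An exact amplitude zero**

We now ask when all four tree amplitudes vanish together at some angle $0<\theta<\pi$, at any energy above threshold. Widths are neglected.

Since $V^2>0$, the last line of (7) requires $z=0$. There $w=1/a^2$, and the other two conditions are

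$$W_+\left(\eta+\frac1a\right)+W_-\zeta=0,\qquad W_-\left(\eta+\frac1a\right)+W_+\zeta=0 .$$

The determinant is again $\Lambda\neq0$, so $\zeta=0$ and $\eta=-1/a$.

We have $G_{12}=-\mathcal M^2_{12}/\det(\mathcal M^2-s)$, so $\zeta=0$ means that the two scalars do not mix. The condition $\eta=-1/a$ then reads $s-m_H^2=\Sigma+2\tilde m^2$, from which $s$ cancels. A zero therefore exists **if and only if**

$$\mathcal M_{12}^2=0\qquad\text{and}\qquad m_H^2+2\tilde m^2=M^2+m_\chi^2 .\tag{16}$$

It then lies at $90^\circ$ at every energy, and (7) gives

$$T=\frac{z^2}{(a^2-z^2)^2}\left[\frac{X}{a^2}\,z^2+V^2(1-z^2)\right].$$

Near threshold $a\propto1/\Lambda$, so the cross section rises as $\Lambda^3$ instead of the generic $\Lambda$.

Unbroken supersymmetry, with $m_H=M$ and $\tilde m=m_\chi=0$, is one solution of (16). It gives a zero of the kind found in [8]. Equation (16) shows that the zero also survives arbitrarily large breaking. Writing $m_H^2=M^2+m_\Delta^2$, the mass condition becomes

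$$m_\Delta^2+\tilde m^2+\tilde m^2=m_\chi^2 .$$

This has the form of the soft-mass sum rule of gauge-Yukawa unified models [12], although here it refers to physical masses. With Higgs mixing, as in the vacua of [5], there is no exact zero, but (15) still gives a dip at high energy.

**Corrections from the other triplet Yukawa couplings**

The coupling $y_{\tau\tau}$ is often taken large in order to stabilize the vacuum [13]. Consider the theory below the $SU(2)_R$ scale with $y_{e\mu}=y_{e\tau}=0$, and neglect the ordinary lepton Yukawa couplings. We work to first order in $y$ and in the gauge coupling, but to all orders in $y_{\mu\mu}$, $y_{\mu\tau}$ and $y_{\tau\tau}$.

The incoming electrons can attach only to the single $y$ vertex or to the single gaugino vertex, which carries the outgoing neutralino. There are two cases:

1. One electron ends on each vertex. A selectron must join the two vertices, and the only possible correction is a self-energy on the higgsino leg.
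2. Both electrons end on the $y$ vertex. The rest of the diagram is then attached by one scalar line and has $J=0$.

Equations (7)–(12) therefore hold to all orders in these couplings. One replaces $y$ by $y\sqrt Z$, where $Z$ is the residue of $\psi$ at the higgsino pole, and $\eta$ and $\zeta$ by two complex functions of $s$. In particular, the lower bound is unaffected except through $Z$.

These loops can lift the high-energy cancellation if the stau is heavy. Let its mass $m_0$ be arbitrary, with all other masses and the trilinear soft terms small compared with $\sqrt s$. Put

$$x=\frac{s}{m_0^2},\qquad \kappa=\frac{|y_{\tau\tau}|^2}{32\pi^2}.$$

The factor $\sqrt Z$ multiplies a tree amplitude that vanishes at leading power, so it drops out. Tadpoles renormalize $\mathcal M^2$. Diagrams with a cubic scalar vertex are power suppressed. Two one-loop diagrams remain.

The first is the $\tau\tau$ loop in the Higgs propagator. It changes $\eta$ by the relative amount $-\kappa B_0$, where $B_0$ is the massless two-point function, with $\operatorname{Im}B_0=\pi$. The normalization corresponds to $\Gamma(H\to\tau\tau)=|y_{\tau\tau}|^2m_H/32\pi$.

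The second is the vertex in which the $\tau$ pair exchanges a stau of momentum $l$. The $\tau$ lines carry momenta $p_3+l$ and $p_4-l$. Between massless on-shell spinors their numerators reduce to $l^2=(l^2-m_0^2)+m_0^2$. The vertex is therefore proportional to $B_0-\Phi$, where $\Phi=-m_0^2C_0$ is the scalar triangle

$$\Phi(x)=\int_0^1\!d\xi_1\int_0^{1-\xi_1}\!\frac{d\xi_2}{1-\xi_1-\xi_2-x\xi_1\xi_2-i0}=\frac{\operatorname{Li}_2(1+x+i0)-\pi^2/6}{x}.$$

Unitarity fixes its coefficient. The $\tau\tau$ cuts of the vertex and of the self-energy are in the same ratio as the $J=0$ parts of stau and Higgs exchange in $\tau\tau\to\tilde\Delta\tilde\chi^0$. By (11) this ratio is $\alpha:\eta=[1-\ln(1+x)/x]:(-1)$. Since

$$\operatorname{Im}(B_0-\Phi)=\pi\left[1-\frac{\ln(1+x)}{x}\right],$$

the relative vertex correction is $+\kappa(B_0-\Phi)$.

The ultraviolet divergences cancel in the sum, as they must, and $\eta=-1+\kappa\Phi$. At fixed angle and leading power, the amplitude of order $yc\,|y_{\tau\tau}|^2$ is thus

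$$A_{++}=\frac{|y_{\tau\tau}|^2}{32\pi^2}\;\Phi\!\left(\frac{s}{m_0^2}\right)A_{++}^{\rm sel}.\tag{17}$$

For a light stau $\Phi=O(\ln^2x/x)$, in agreement with [7]. For a heavy one $\Phi\simeq1+\ln(m_0^2/s)+i\pi$, which does not decouple. The corresponding leading-power term in $d\sigma/dz$ is isotropic and equals $|yc|^2\kappa^2|\Phi|^2/(4\pi s)$.

## 5. Discussion and conclusions

Equation (10) completes the leading-order rate for single higgsino production in $e^-e^-$ collisions. The approximation used in [1,3] requires doubly charged scalars far above the collision energy. When one of them is at the TeV scale, it can overestimate the rate by an order of magnitude or more, and it has the wrong asymptotic energy dependence and angular distribution. The other three reactions of [1] involve no doubly charged scalar at tree level and are unaffected.

The cancellation cannot remove the signal. The bound (12) guarantees a rate whatever the Higgs spectrum, including the region where pair production is closed. The cancellation also provides a test of supersymmetry. It requires the Higgs and higgsino Yukawa couplings to be equal, and the gaugino couplings to be in the ratio of the charges. The shape (15) tests the product of these relations independently of the overall rate.

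Our formulae describe the hard process at a given $s$. An experimental projection must also include initial-state radiation, beamstrahlung, gauge loop corrections and backgrounds, which we have not computed. Radiative return will be relatively more important than before, because the hard rate falls faster. The entries of Table 1 are illustrations and have not been tested against LHC searches.

In models with a gauge singlet [5], a singlino admixture in the neutralino adds a further $J=0$ amplitude. The tree-level bound (12) still holds there, while (14)–(16) require that admixture to be negligible. All results carry over to like-sign muon beams on replacing the electron multiplet by the muon multiplet.
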